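\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Dn}{\mathbf{D}_n}

\title{A short proof of the functional approximation theorem\\ for exchangeable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kasprzak's abstract theorem on the
Gaussian approximation of c\`adl\`ag processes by exchangeable pairs. The Stein
equation comes from differentiating one identity twice with respect to an
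angle, and the theorem then follows from one Taylor expansion. The proof needs
no Markov process, generator or Gaussian integration by parts. It covers every
centred Gaussian target, weakens exchangeability to equality in law, and
improves the constant $1/12$ to $1/18$. The original statement also admits
Gaussian mixtures as targets. We show that, read literally, it fails for those
that are not Gaussian, and that it holds for them after one term is corrected.
\end{abstract}

\section{Introduction}
Stein's method of exchangeable pairs \cite{stein} measures the distance of a
random variable $W$ from normality through the first three moments of a small
perturbation $W'-W$. Kasprzak \cite[Theorem 4.1]{kasprzak} carried the method
over to processes. For an exchangeable pair $(\Y,\Y')$ of random c\`adl\`ag
paths satisfying an approximate regression condition, he bounded
$|\E g(\Y)-\E g(\Z)|$, where $\Z$ is the target and $g$ is a smooth functional,
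by a third moment, a covariance error and a regression error. This paper gives
an elementary proof of that theorem.

\subsection{Motivation}
The computation printed below the theorem in \cite{kasprzak} is brief, because
the work lies in the Stein equation on path space, which is imported as
\cite[Proposition 3.2]{kasprzak}. To obtain that equation, one builds a
path-valued Ornstein--Uhlenbeck process, computes its generator
\cite{kasprzak2}, and inverts the generator as in \cite{kdv}. The semigroup is
not strongly continuous, so the inversion is done by hand. The time integral is
truncated, a Kolmogorov equation is established through its left and right
derivatives, and two further limits are justified. All of this can be replaced
by a substitution in an integral and the chain rule.

\subsection{Contribution of the paper}
\begin{enumerate}[label=(\alph*)]
\item Proposition \ref{prop_stein} proves the Stein equation. The only Gaussian
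property behind it is that $a\Z+b\Z'$ has the law of $\sqrt{a^2+b^2}\,\Z$ when
$\Z'$ is an independent copy of $\Z$.
\item Theorem \ref{thm_main} contains \cite[Theorem 4.1]{kasprzak} for every
Gaussian target, with weaker hypotheses and a smaller constant. Its whole proof
is in Sections \ref{sec_space}--\ref{sec_main}.
\item The restriction to Gaussian targets is forced. For the non-Gaussian
mixtures also admitted in \cite{kasprzak}, the inequality as printed there is
false (Proposition \ref{prop_nec}). Theorem \ref{thm_mix} gives a correct
version for mixtures, by the same proof.
\end{enumerate}

\subsection{Stein's method of exchangeable pairs}
The regression condition with a remainder is due to Rinott and Rotar
\cite{rinott}. Multivariate versions appear in \cite{chatterjee,reinert}, and a
multivariate functional one in \cite{dobler}. The classical argument, followed
in \cite{kasprzak,dobler}, starts from the antisymmetry of
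$(Df(\Y)+Df(\Y'))[\Y-\Y']$. We expand $f(\Y')-f(\Y)$ instead. This idea is
R\"ollin's \cite{roellin}. He used it for real random variables and noted both
benefits seen here: exchangeability becomes unnecessary and the constants
improve.

\subsection{Functional Stein's method}
The test functions, the Stein equation and the formula for its solution go back
to Barbour \cite{barbour}, whose target was Brownian motion. A gap in his
semigroup argument was closed by Kasprzak, Duncan and Vollmer \cite{kdv}. Stein
equations were obtained for Gaussian measures on separable Banach spaces by Shih
\cite{shih}, and for Gaussian processes with continuous paths by Barbour, Ross
and Zheng \cite{brz}. In finite dimensions the equation can also be checked by
interpolation and Gaussian integration by parts in coordinates, as in
\cite{chatterjee}.

Our identity \eqref{key} is a form of the standard semigroup identity that is
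reached at the end of the proof of \cite[Proposition 4.4]{kdv}; compare
\cite[Chapter 1, Proposition 1.5]{ethier}. The simplification is to prove it at
the outset and to parametrise it by an angle rather than by time. In the angle
the underlying random path is smooth, so ordinary differentiation takes the
place of the generator. The path $w\cos\alpha+\Z\sin\alpha$ is familiar from the
Maurey--Pisier proof of Gaussian concentration \cite{pisier}.

\subsection{Structure of the paper}
Section \ref{sec_space} fixes notation, Section \ref{sec_stein} solves the Stein
equation, and Section \ref{sec_main} proves the approximation theorem.
Section \ref{sec_mix} deals with mixtures.

\section{The space $M$}\label{sec_space}
Let $D=D([0,1],\R)$ be the space of c\`adl\`ag paths with the supremum norm
$\|\cdot\|$. For a symmetric bilinear form $B$ on $D$, put
$\|B\|=\sup_{\|h\|=1}|B[h,h]|$. By polarisation this is equivalent to the
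operator norm. As in \cite{barbour,kasprzak}, $M$ is the class of twice
Fr\'echet differentiable $f:D\to\R$ with
\[
k_f:=\sup_{w\in D,\,h\neq0}\frac{\|D^2f(w+h)-D^2f(w)\|}{\|h\|}<\infty,
\]
and, writing $D^0f=f$,
\[
\|f\|_M:=k_f+\sum_{j=0}^2\sup_{w\in D}\frac{\|D^jf(w)\|}{1+\|w\|^{3-j}}.
\]
Integration along line segments gives, for $f\in M$ and a constant $C_f$,
\begin{gather}
\|D^jf(w)\|\le C_f(1+\|w\|)^{3-j},\qquad j=0,1,2,\label{growth}\\
\Big|f(w+h)-f(w)-Df(w)[h]-\tfrac12D^2f(w)[h,h]\Big|
\le k_f\|h\|^3\int_0^1u(1-u)\,du=\frac{k_f}{6}\|h\|^3.\label{taylor}
\end{gather}

We equip $D$ with the $\sigma$-field generated by the evaluations. Test
functions are understood to be measurable, so that their expectations make
sense. Their directional derivatives are then jointly measurable, as limits of
difference quotients. If the random paths lie in a separable subspace of $D$,
continuity is enough and this convention is not needed. We write $\E^W$ for
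conditional expectation given $W$.

\section{Setting up Stein's method}\label{sec_stein}
\subsection{Target measure}
Throughout, the target $\Z$ is a random element of $D$ with
$\E\|\Z\|^3<\infty$, to match the cubic growth of the test functions. The
targets of \cite{kasprzak} are the finite sums
\begin{equation}\label{d_n}
\Dn=\sum_{i\in\{1,\dots,n\}^m}\tilde Z_iJ_i,
\end{equation}
where $(\tilde Z_i)$ is a centred Gaussian vector and $J=(J_i)$ is a family of
paths in $D$ independent of it. If $J$ is deterministic, then $\Dn$ is a centred
Gaussian process and $\E\|\Dn\|^3<\infty$ by the triangle inequality. In fact
the moment assumption excludes no Gaussian target, since the supremum norm of a
Gaussian process with paths in $D$ has all moments finite \cite{fernique}.

\subsection{Stein equation}
For $g\in M$, $w\in D$ and $r\in[0,1]$, define
\begin{equation}\label{phi}
G_r(w)=\E\Big[g\big(rw+\sqrt{1-r^2}\,\Z\big)-g(\Z)\Big],\qquad
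\phi(g)(w)=-\int_0^1G_r(w)\,\frac{dr}{r}.
\end{equation}
For $\Z=\Dn$, the substitution $r=e^{-u}$ shows that $\phi(g)$ is the function
$f$ of \cite[Theorem 4.1]{kasprzak}.

\begin{proposition}\label{prop_stein}
Let $g\in M$ and $f=\phi(g)$.
\begin{enumerate}[label=\Alph*)]
\item The function $f$ is well defined, belongs to $M$, and satisfies
$k_f\le k_g/3$.
\item If $\Z$ is a centred Gaussian process, then for all $w\in D$,
\begin{equation}\label{stein_eq}
\E D^2f(w)[\Z,\Z]-Df(w)[w]=g(w)-\E g(\Z).
\end{equation}
\end{enumerate}
\end{proposition}

\textbf{Step 1} proves A). In \textbf{Step 2} we compute the mean of $f$ along a
rotation of $w$ towards $\Z$, and in \textbf{Step 3} we differentiate the
result twice.

\begin{proof}
\textbf{Step 1.} The two arguments of $g$ in \eqref{phi} have norm at most
$\|w\|+\|\Z\|$. They differ by at most $r(\|w\|+\|\Z\|)$, because
$1-\sqrt{1-r^2}\le r$. By \eqref{growth} and the mean value theorem,
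\begin{equation}\label{G_bound}
|G_r(w)|\le C_g\,r\,\E(1+\|w\|+\|\Z\|)^3,
\end{equation}
so $f$ is well defined. By \eqref{growth} and dominated convergence, we may
differentiate under the integral:
\begin{equation}\label{derivatives}
D^jf(w)=-\int_0^1r^{j-1}\,\E D^jg\big(rw+\sqrt{1-r^2}\,\Z\big)\,dr,\qquad j=1,2,
\end{equation}
where both sides are evaluated at fixed directions. Hence
$k_f\le k_g\int_0^1r^2\,dr=k_g/3$.

\textbf{Step 2.} Fix $w$ and put $\X_\alpha=w\cos\alpha+\Z\sin\alpha$ for
$|\alpha|<\pi/2$. Let $\Z'$ be an independent copy of $\Z$. The Gaussian
processes
\[
r\X_\alpha+\sqrt{1-r^2}\,\Z'\qquad\text{and}\qquad
(r\cos\alpha)\,w+\sqrt{1-r^2\cos^2\alpha}\;\Z
\]
have the same mean and covariance, so $\E G_r(\X_\alpha)=G_{r\cos\alpha}(w)$.
Integrate this against the scale-invariant measure $dr/r$. By Fubini's theorem,
which \eqref{G_bound} justifies,
\begin{equation}\label{key}
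\E f(\X_\alpha)=-\int_0^{\cos\alpha}G_r(w)\,\frac{dr}{r}.
\end{equation}

\textbf{Step 3.} At $\alpha=0$ the path $\alpha\mapsto\X_\alpha$ has position
$w$, velocity $\Z$ and acceleration $-w$. By the chain rule, the second
derivative of the left side of \eqref{key} at $0$ is
\[
\E D^2f(w)[\Z,\Z]-Df(w)[w].
\]
We may differentiate under the expectation because, by A) and \eqref{growth}, the
first two derivatives of $\alpha\mapsto f(\X_\alpha)$ are bounded by
$2C_f(1+\|w\|+\|\Z\|)^3$.

The map $r\mapsto G_r(w)$ is continuous on $[0,1]$ by dominated convergence.
The right side of \eqref{key} therefore has first derivative
$G_{\cos\alpha}(w)\tan\alpha$, and its second derivative at $0$ is
\[
\lim_{\alpha\to0}G_{\cos\alpha}(w)\,\frac{\tan\alpha}{\alpha}
=G_1(w)=g(w)-\E g(\Z).\qedhere
\]
\end{proof}

\section{The abstract approximation theorem}\label{sec_main}
\begin{theorem}\label{thm_main}
Let $\Y$ and $\Y'$ be random elements of $D$ with the same law. Suppose that,
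for some $\lambda>0$ and all $f\in M$,
\begin{equation}\label{condition}
\E^{\Y}Df(\Y)[\Y'-\Y]=-\lambda Df(\Y)[\Y]+R_f
\end{equation}
with a random variable $R_f=R_f(\Y)$. Let $\Z$ be a centred Gaussian process
with paths in $D$, independent of $\Y$. Let $g\in M$ and $f=\phi(g)$. Then,
whenever the expectations involved exist,
\[
|\E g(\Y)-\E g(\Z)|\le\epsilon_1+\epsilon_2+\epsilon_3,
\]
where
\begin{align*}
\epsilon_1&=\frac{\|g\|_M}{18\lambda}\,\E\|\Y'-\Y\|^3,\\
\epsilon_2&=\left|\frac1{2\lambda}\E D^2f(\Y)[\Y'-\Y,\Y'-\Y]
-\E D^2f(\Y)[\Z,\Z]\right|,\\
\epsilon_3&=\frac1\lambda|\E R_f|.
\end{align*}
\end{theorem}

\begin{remark}[Comparison with the original bound]
An exchangeable pair has equal marginal laws. For a Gaussian $\Z=\Dn$, the terms
$\epsilon_2$ and $\epsilon_3$ are exactly those of
\cite[Theorem 4.1]{kasprzak}, and $\epsilon_1$ is two thirds of the
corresponding term there. The covariance matrix of $(\tilde Z_i)$ need not be
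positive definite. The existence of the expectations is implicit in
\cite{kasprzak}. By \eqref{growth}, it is automatic when $\E\|\Y\|^3<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume $\epsilon_1<\infty$. Put $\Delta=\Y'-\Y$. By \eqref{taylor} and
Proposition \ref{prop_stein} A),
\[
f(\Y')-f(\Y)=Df(\Y)[\Delta]+\tfrac12D^2f(\Y)[\Delta,\Delta]+\rho,
\qquad|\rho|\le\frac{\|g\|_M}{18}\|\Delta\|^3.
\]
The left side has mean zero, since $f(\Y)$ and $f(\Y')$ have the same
law.\footnote{This holds even if $f(\Y)$ is not integrable. The difference is
integrable because the right side is. Truncating both variables at $\pm K$ does
not increase their distance, so dominated convergence applies as $K\to\infty$.}
Taking expectations and using \eqref{condition}, we get
\[
\E Df(\Y)[\Y]=\frac1{2\lambda}\E D^2f(\Y)[\Delta,\Delta]
+\frac{\E R_f}{\lambda}+\frac{\E\rho}{\lambda}.
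\]
Now take $w=\Y$ in \eqref{stein_eq} and average:
\[
\E g(\Y)-\E g(\Z)=
\Big(\E D^2f(\Y)[\Z,\Z]-\frac1{2\lambda}\E D^2f(\Y)[\Delta,\Delta]\Big)
-\frac{\E R_f}{\lambda}-\frac{\E\rho}{\lambda}.
\]
The three terms on the right are bounded in absolute value by $\epsilon_2$,
$\epsilon_3$ and $\epsilon_1$, respectively.
\end{proof}

\section{Gaussian mixtures}\label{sec_mix}
In \cite{kasprzak} the family $J$ in \eqref{d_n} may be random. Then $\Dn$ is
Gaussian given $J$, but need not be Gaussian itself. In this section $\Z=\Dn$,
still with $\E\|\Dn\|^3<\infty$. Step 1 of the proof of
Proposition \ref{prop_stein} did not use Gaussianity, so part A) and
\eqref{derivatives} remain valid.

\subsection{The uncorrected bound forces a Gaussian target}
\begin{proposition}\label{prop_nec}
Suppose that the bound of Theorem \ref{thm_main}, with $\Z=\Dn$ and any fixed
constant in place of $1/18$, holds for all $g\in M$ and all exchangeable pairs
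satisfying \eqref{condition}. Then $\Dn$ is a Gaussian process.
\end{proposition}

\begin{proof}
Let $\ell(w)=\sum_jc_jw(t_j)$ be a non-zero finite combination of evaluations.
Choose $h\in D$ with $\ell(h)=1$, and put $\sigma^2=\E\ell(\Dn)^2$ and
$g=\cos\ell\in M$. For independent standard normal $N,N'$ and
$\lambda\in(0,1)$, let
\[
\Y=\sigma Nh,\qquad
\Y'=\sigma\Big((1-\lambda)N+\sqrt{2\lambda-\lambda^2}\,N'\Big)h.
\]
This pair is exchangeable and satisfies \eqref{condition} with $R_f=0$, so
$\epsilon_3=0$. The increment $\Delta=\Y'-\Y$ has the law of
$\sigma\sqrt{2\lambda}\,Nh$, so $\epsilon_1=O(\sqrt\lambda)$. By
\eqref{derivatives}, $D^2f(w)[v,v]=a(w)\ell(v)^2$ for a function $a$ with
$|a|\le1/2$. Since
$\E^N\ell(\Delta)^2=\sigma^2\big(2\lambda+\lambda^2(N^2-1)\big)$,
\[
\epsilon_2=\frac{\lambda\sigma^2}{2}\,\big|\E\,a(\Y)(N^2-1)\big|
\le\frac{\lambda\sigma^2}{2}.
\]
The law of $\Y$ does not depend on $\lambda$, so letting $\lambda\to0$ gives
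$\E\cos\ell(\Dn)=\E\cos(\sigma N)=e^{-\sigma^2/2}$. As $\Dn$ is symmetric, it
follows that $\E e^{i\ell(\Dn)}=\exp(-\tfrac12\E\ell(\Dn)^2)$ for every $\ell$.
\end{proof}

\begin{remark}[An explicit counterexample]
Take $n=m=1$ and $\tilde Z_1$ standard normal. Let $J_1$ be the constant path
$0$ or $\sqrt2$, each with probability $1/2$, and let $\ell(w)=w(1)$. The bound
of \cite[Theorem 4.1]{kasprzak} for the pair above tends to $0$ with $\lambda$,
while
\[
\E g(\Dn)-\E g(\Y)=\frac{1+e^{-1}}2-e^{-1/2}>0.07 .
\]
\end{remark}

\subsection{The corrected bound}
Let $f_J$ be the function \eqref{phi} formed with the conditional law of $\Dn$
given $J$. The correction is to replace one occurrence of $f$ by $f_J$.

\begin{theorem}\label{thm_mix}
Let $\Y,\Y'$ be as in Theorem \ref{thm_main}, with $\Y$ independent of
$(J,(\tilde Z_i))$. Let $g\in M$ and let $f=\phi(g)$ be formed with $\Z=\Dn$.
Then, whenever the expectations involved exist,
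\[
|\E g(\Y)-\E g(\Dn)|\le\epsilon_1+\epsilon_2^*+\epsilon_3,
\]
where $\epsilon_1$ and $\epsilon_3$ are as before and
\[
\epsilon_2^*=\left|\frac1{2\lambda}\E D^2f(\Y)[\Y'-\Y,\Y'-\Y]
-\E D^2f_J(\Y)[\Dn,\Dn]\right|.
\]
In the last term, $f_J$ and $\Dn$ are built from the same $J$.
\end{theorem}

\begin{remark}[Scope of the correction]
For deterministic $J$ we have $f_J=f$ and $\epsilon_2^*=\epsilon_2$. This is the
situation in the random graph application of \cite[Section 6]{kasprzak}. In the
combinatorial central limit theorem of \cite[Section 5]{kasprzak}, $J$ is random
when the array is, and the term to estimate is then $\epsilon_2^*$. We do not
revisit that application, and we do not claim that its conclusions fail.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_mix}]
Given $J$, the process $\Dn$ is centred Gaussian, so \eqref{stein_eq} gives
\[
\E^JD^2f_J(w)[\Dn,\Dn]-Df_J(w)[w]=g(w)-\E^Jg(\Dn).
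\]
By \eqref{derivatives} and Fubini's theorem, $\E Df_J(w)[w]=Df(w)[w]$. By
\eqref{derivatives} and \eqref{growth},
$\|D^2f_J(w)\|\le C_g(1+\|w\|+\E^J\|\Dn\|)$, so $D^2f_J(w)[\Dn,\Dn]$ is
integrable by H\"older's inequality. Averaging over $J$ yields
\[
\E D^2f_J(w)[\Dn,\Dn]-Df(w)[w]=g(w)-\E g(\Dn).
\]
The proof of Theorem \ref{thm_main} now applies, with this identity in place of
\eqref{stein_eq}.
\end{proof}

\end{document}
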